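\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\unC}{\underline{\C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hd}{\hat{d}}
\newcommand{\hV}{\hat{V}}
\newcommand{\hU}{\hat{U}}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\hq}{\hat{q}}
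\newcommand{\hS}{\hat{S}}
\newcommand{\bZ}{\bar{Z}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}

\title[Dressing constrained Willmore surfaces]{A short proof of the
dressing theorem for constrained Willmore surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burstall and Quintino showed that dressing takes constrained Willmore
surfaces in $S^n$ to constrained Willmore surfaces. We give a short
proof. We characterise the flat connections of such a surface by their
action on certain germs of sections at the origin of the spectral
plane, in terms that a dressing gauge visibly respects. Germs also
give brief proofs of the invariance of the quadratic differential, of
the existence and permutability of B\"acklund transforms and of the
description of these by Riccati equations in $S^4$.
\end{abstract}
\maketitle

\section*{Introduction}

A surface in the conformal $n$-sphere is \emph{Willmore} if it is
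critical for the integral of the squared trace-free second fundamental
form. It is \emph{constrained Willmore} if it is critical for those
variations that fix the conformal structure to first order. The
constraint contributes a Lagrange multiplier, which is a holomorphic
quadratic differential \cite{BPP08}.

Both classes are integrable. Willmore surfaces are those with harmonic
central sphere congruence \cite{Bla29,Bry84,Eji88,Rig87}, so they
carry a family of flat connections $d^\lambda$, $\lambda\in\C^\times$.
Constrained Willmore surfaces carry one too, the multiplier now
producing double poles at $0$ and $\infty$ \cite{Boh10,BC10,BPP02}.
The dressing method \cite{TU00,Uhl89,ZS79} seeks new solutions by
applying a $\lambda$-dependent gauge transformation $r(\lambda)$ to
such a family.

The main theorem of Burstall--Quintino \cite[Theorems~2.8 and
2.13]{BQ14} says that this works in every codimension: the dressed
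family belongs to an explicit new constrained Willmore surface. The
difficulty is to find a surface behind the new connections. They do so
by computing the Laurent coefficients of $r\cdot d^\lambda$ from those
of $d^\lambda$ and the $\lambda$-derivatives of $r$, and then showing
that the terms containing these derivatives do no harm. A longer
calculation, with second derivatives, shows that the quadratic
differential is unchanged. Further accounts of the theory are in
\cite{Qui12,Qui21}.

Our aim is a proof in which no such terms arise. Let $\Lambda$ be a
surface with light-cone lift $\sigma$ and central sphere congruence
$V$, and consider the series
\[
s=s_0+\lambda s_1+\lambda^2s_2+\cdots
\]
with coefficients alternately in $V$ and $V^\perp$ and with
$s_0\in\langle\sigma,\sigma_z\rangle$. We show that the families of
constrained Willmore surfaces are singled out by two properties:
differentiation along $z$ preserves this set of series, and
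differentiation along $\bar z$ creates no pole in them. A dressing
gauge identifies the old series with the new ones and intertwines the
connections, and this proves the theorem. The whole argument is in
sections~\ref{sec:recognise} and~\ref{sec:dressing}. The quadratic
differential is the leading coefficient of the second
$\bar z$-derivative on these series, so it is invariant for the same
reason. We also see quickly that the Willmore density changes by an
exact form.

Next we describe each pole of a rational gauge by the germs that the
gauge makes holomorphic. The symmetries of the B\"acklund gauges of
\cite{BQ14} and their Bianchi permutability are then cases of a single
uniqueness statement. We finish in $S^4$, where that statement also
identifies Darboux transforms with B\"acklund transforms.

The theorems and constructions are those of \cite{BQ14}, and several
ingredients of our proofs have precedents. The use of modules of germs
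is borrowed from Segal's Grassmannian model of harmonic maps
\cite{Seg89}. The recovery of a surface from an isotropic subbundle of
$V$ occurs in \cite{BQ14} and was isolated by Burstall
\cite[Lemma~1.2 and Proposition~2.1]{Bur19} in his treatment of a
theorem of Dorfmeister--Wang \cite{DW13}. In Lie sphere and projective
geometry, Burstall--Hertrich-Jeromin \cite[\S6.3]{BH02} dress surfaces
by finding an invariant characterisation of their harmonic Gauss maps.
Comparing rational gauges by Liouville's theorem is standard
\cite{Bur06,BQ14,ZS79}. Our contribution is the gauge-invariant
criterion of Proposition~\ref{prop:recognise} and the shorter
arguments that germs allow.

We take as known the zero-curvature form of the constrained Willmore
equation (Theorem~\ref{thm:flat}) and the classical formula for the
Willmore density. Both are also quoted background in \cite{BQ14}, and
no result proved there is assumed. We do not revisit the spectral
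deformation, and we treat energy and codimension $2$ for surfaces
only, not for general perturbed harmonic bundles.

\section{Constrained Willmore surfaces and their flat connections}

\subsection{Surfaces in the light-cone}

We regard $S^n$ as the set of null lines in $\R^{n+1,1}$. Extend the
inner product bilinearly to $\C^{n+2}$ and let $\Wedge^2\C^{n+2}$ act
by $(u\wedge v)w=(u,w)v-(v,w)u$. For any subspace $U$, $\Wedge^2U$ is
then the set of skew endomorphisms that kill $U^\perp$.

\begin{convention}
$\Sigma$ is a Riemann surface, $z$ a local holomorphic coordinate and
$Z=\partial/\partial z$. On $1$-forms, $*$ is precomposition with the
complex structure. Subbundles of $\unC^{n+2}=\Sigma\times\C^{n+2}$ are
complex, and are called real when stable under conjugation. Gauge
transformations of $\unC^{n+2}$ are complex orthogonal and act on
connections by $g\cdot\nabla=g\circ\nabla\circ g^{-1}$.
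\end{convention}

A real non-degenerate $4$-plane $V$ has signature $(4,0)$ or $(3,1)$.
The second case occurs exactly when real generators of $\Wedge^4V$
have negative square, the square being the Gram determinant.

\begin{lemma}\label{lem:line}
If $U$ is an isotropic $2$-plane in a $(3,1)$-plane $V$, then
$U\cap\overline U$ is a real null line.
\end{lemma}
\begin{proof}
Being real and isotropic, $U\cap\overline U$ has dimension at most
$1$. If it were zero, a basis of $U$ would give a real generator
$u_1\wedge u_2\wedge\bar u_1\wedge\bar u_2$ of $\Wedge^4V$ with square
$(\det H)^2\geq0$, where $H$ is the Hermitian matrix $(u_i,\bar u_j)$.
\end{proof}

A map $\Sigma\to S^n$ is a real null line subbundle $\Lambda$. With
$\sigma$ a real local frame of $\Lambda$, put
\[
\Lambda^{1,0}=\langle\sigma,\sigma_z\rangle,\qquad
\Lambda^{0,1}=\langle\sigma,\sigma_{\bar z}\rangle,\qquad
\Lambda^{(1)}=\Lambda^{1,0}+\Lambda^{0,1}.
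\]
The map is conformal when $\Lambda^{1,0}$ is isotropic. The
\emph{central sphere congruence} of a conformal immersion is the
bundle of $(3,1)$-planes
$V=\Lambda^{(1)}\oplus\langle\sigma_{z\bar z}\rangle$.

For any non-degenerate subbundle $V$, let $\rho_V$ be $1$ on $V$ and
$-1$ on $V^\perp$. Define a connection $\cD$ and a $1$-form $\cN$ by
$d=\cD+\cN$ and $\rho_V\cdot d=\cD-\cN$. For $v\in\Gamma V$, $\cN v$
is the $V^\perp$-component of $dv$. Thus, for a central sphere
congruence,
\begin{equation}\label{eq:csc}
\cN\Lambda=0,\qquad\cN^{0,1}\Lambda^{1,0}=0.
\end{equation}

\subsection{The associated family}

A conformal immersion $\Lambda$ is \emph{constrained Willmore with
multiplier $q$} if $q\in\Omega^1(\Lambda\wedge\Lambda^{(1)})$ is real
and the Euler--Lagrange equations
\[
d^{\cD}q=0,\qquad d^{\cD}{*\cN}=2[q\wedge{*\cN}]
\]
hold \cite{BPP08,BC10}. We use them in the following form.

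\begin{thm}[\cite{BC10}; see also \cite{BPP02,Qui21}]\label{thm:flat}
Let $\Lambda$ be a conformal immersion and let
$q\in\Omega^1(\Lambda\wedge\Lambda^{(1)})$ be real. Then $q$ is a
multiplier for $\Lambda$ if and only if the connections
\begin{equation}\label{eq:family}
d^\lambda=\cD+\lambda\cN^{1,0}+\lambda^{-1}\cN^{0,1}
+(\lambda^2-1)q^{1,0}+(\lambda^{-2}-1)q^{0,1},
\qquad\lambda\in\C^\times,
\end{equation}
are all flat. In that case, $q^{0,1}$ takes values in
$\Wedge^2\Lambda^{1,0}$.
\end{thm}

We call $(V,d^\lambda)$ the \emph{associated family} of $(\Lambda,q)$.
It is an example, with $k=2$, of the following notion.

\begin{defn}[\cite{BQ14}]
Let $V$ be a bundle of $(3,1)$-planes and
$d^\lambda=\sum_{|j|\leq k}\lambda^jA_j$ a family of flat metric
connections on $\unC^{n+2}$. The pair $(V,d^\lambda)$ is
\emph{$k$-perturbed harmonic} if $d^\lambda_Z$ has no pole at
$\lambda=0$ and, with $\lambda^*=1/\bar\lambda$,
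\begin{equation}\label{eq:sym}
d^1=d,\qquad d^{-\lambda}=\rho_V\cdot d^\lambda,\qquad
d^{\lambda^*}=\overline{d^\lambda}.
\end{equation}
\end{defn}

Here $A_0$ is a metric connection preserving $V$ and, for $j>0$,
$A_{-j}=\overline{A_j}$ is a $(0,1)$-form with skew values. When
$k=2$, put $q=A_2+A_{-2}$. Setting $\lambda=\pm1$ gives $\cD=A_0+q$
and $\cN=A_1+A_{-1}$. So every $2$-perturbed harmonic family has the
shape \eqref{eq:family}, whether or not it comes from a surface.

\subsection{Recognising an associated family}\label{sec:recognise}

Let $(V,d^\lambda)$ be $2$-perturbed harmonic and let $U\leq V$ be an
isotropic subbundle of rank $2$, so that $U^\perp=U\oplus V^\perp$.

\begin{defn}
A \emph{$U$-germ} is a local section $s(\lambda)$ of $\unC^{n+2}$,
holomorphic in $\lambda$ near $0$, such that
\[
s(-\lambda)=\rho_Vs(\lambda),\qquad s(0)\in\Gamma U.
\]
We say that $U$ is \emph{adapted} to $(V,d^\lambda)$ if, for every
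$U$-germ $s$, $d^\lambda_Zs$ is a $U$-germ and $d^\lambda_{\bZ}s$ has
no pole at $\lambda=0$.
\end{defn}

\begin{prop}\label{prop:recognise}
Let $(V,d^\lambda)$ be $2$-perturbed harmonic.
\begin{enumerate}
\item[(a)] If $(V,d^\lambda)$ is the associated family of
$(\Lambda,q)$, then $\Lambda^{1,0}$ is adapted.
\item[(b)] If $U$ is adapted, then $\Lambda=U\cap\overline U$ is a
conformal map. Where it immerses, $\Lambda^{1,0}=U$ and $\Lambda$ is
constrained Willmore with multiplier $q=A_2+A_{-2}$ and associated
family $(V,d^\lambda)$.
\end{enumerate}
\end{prop}
\begin{proof}
In a $U$-germ $s=s_0+\lambda s_1+\cdots$, the coefficients
$s_0\in\Gamma U$ and $s_1\in\Gamma V^\perp$ are arbitrary. By
\eqref{eq:sym}, $d^\lambda_Zs$ has the required symmetry, and its
value at $0$ is $(A_0)_Zs_0$. The polar part of $d^\lambda s$ is
$\lambda^{-2}A_{-2}s_0+\lambda^{-1}(A_{-1}s_0+A_{-2}s_1)$. Hence $U$
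is adapted if and only if
\begin{equation}\label{eq:adapted}
(A_0)_Z\Gamma U\subset\Gamma U,\qquad A_{-1}U=0,\qquad
A_{-2}U^\perp=0.
\end{equation}

(a) For $U=\Lambda^{1,0}$, the last two conditions come from
\eqref{eq:csc} and Theorem~\ref{thm:flat}. For the first, we have
$(A_0)_Z\sigma=\sigma_z$. Since $A_0$ is metric and preserves $V$, it
follows that $(A_0)_Z\sigma_z$ lies in $V$ and is orthogonal to
$\sigma$ and $\sigma_z$. It therefore lies in $U$.

(b) By Lemma~\ref{lem:line}, $\Lambda$ is a real null line subbundle.
By \eqref{eq:adapted} and its conjugate, each $A_j$ with $j\neq0$
kills $\Lambda$. Thus $\sigma_z=(A_0)_Z\sigma\in\Gamma U$, so
$\Lambda$ is conformal and $\Lambda^{1,0}=U$ where $\Lambda$ immerses.
There, $A_{-1}\sigma_z=0$ says that $\sigma_{z\bar z}\in\Gamma V$, so
$V$ is the central sphere congruence. Finally, $A_{-2}$ has values in
$\Wedge^2U=\Lambda\wedge\Lambda^{1,0}$, so $q$ has values in
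$\Lambda\wedge\Lambda^{(1)}$ and Theorem~\ref{thm:flat} applies.
\end{proof}

\section{Transformations of constrained Willmore surfaces}

\subsection{Dressing}\label{sec:dressing}

\begin{defn}[\cite{BQ14}]
Let $(V,d^\lambda)$ be $k$-perturbed harmonic. Gauge transformations
$r(\lambda)$, defined and holomorphic for $\lambda$ near $0$ and
$\infty$, form a \emph{dressing gauge} if:
\begin{enumerate}
\item[(D1)] $r(-\lambda)\rho_Vr(\lambda)^{-1}$ does not depend on
$\lambda$;
\item[(D2)] $r(\lambda^*)=\overline{r(\lambda)}$;
\item[(D3)] $\hd^\lambda:=r(\lambda)\cdot d^\lambda$ extends
holomorphically to $\C^\times$, with $\hd^1=d$;
\item[(D4)] $r(0)^{-1}r(\infty)$ has determinant $1$ on $V$.
\end{enumerate}
\end{defn}

Put $\hV=r(0)V$. Evaluating (D1) at $0$ and $\infty$ gives
\begin{equation}\label{eq:twist}
r(-\lambda)\rho_V=\rho_{\hV}r(\lambda),\qquad r(\infty)V=\hV,
\end{equation}
so (D4) is meaningful. Here is the main theorem.

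\begin{thm}[{\cite[Theorems~2.8 and 2.13]{BQ14}}]\label{thm:main}
If $r$ is a dressing gauge for a $k$-perturbed harmonic
$(V,d^\lambda)$, then $(\hV,\hd^\lambda)$ is $k$-perturbed harmonic.

Suppose further that $(V,d^\lambda)$ is the associated family of a
constrained Willmore surface $\Lambda$ with multiplier $q$, and set
\[
\hL=r(0)\Lambda^{1,0}\cap r(\infty)\Lambda^{0,1},\qquad
\hq=\Ad_{r(\infty)}q^{1,0}+\Ad_{r(0)}q^{0,1}.
\]
Then $\hL$ is a conformal map $\Sigma\to S^n$. Where it immerses,
$\hL^{1,0}=r(0)\Lambda^{1,0}$ and $\hL$ is constrained Willmore with
multiplier $\hq$, central sphere congruence $\hV$ and associated
family $(\hV,\hd^\lambda)$.
\end{thm}
\begin{proof}
Since $r(\infty)=\overline{r(0)}$, the bundle $\hV$ is real. If
$\omega$ is a real generator of $\Wedge^4V$, then (D4) says that
$r(0)\omega$ equals its conjugate $r(\infty)\omega$. Its square is
that of $\omega$, so $\hV$ has signature $(3,1)$. Near $0$ and
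$\infty$, the connections $\hd^\lambda$ are flat and metric and
inherit the last two symmetries in \eqref{eq:sym}. The identity
theorem extends these properties to $\C^\times$. As $r^{\pm1}$ are
holomorphic at $0$ and $\infty$, gauging does not change the pole
orders of $d^\lambda_Z$ and $d^\lambda_{\bZ}$. This proves the first
statement.

Now put $U=\Lambda^{1,0}$ and $\hU=r(0)U$. By \eqref{eq:twist},
$s\mapsto rs$ is a bijection from $U$-germs to $\hU$-germs, and
\[
\hd^\lambda(rs)=r\,d^\lambda s.
\]
Since $U$ is adapted, it follows that $\hU$ is adapted. Apply
Proposition~\ref{prop:recognise}(b). The surface it provides is
$\hU\cap\overline{\hU}=\hL$. The multiplier is real and its
$(0,1)$-part is the value of $\lambda^2\hd^\lambda$ at $0$, namely
$\Ad_{r(0)}q^{0,1}$. So it is $\hq$.
\end{proof}

\begin{rem}\label{rem:det}
Given (D1) and (D2), condition (D4) is equivalent to $\hV$ having
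signature $(3,1)$. Indeed, the only other possible determinant is
$-1$, and then $ir(0)\omega$ is real with positive square.
\end{rem}

\subsection{The quadratic differential and the Willmore density}

The quadratic differential of $(\Lambda,q)$ is defined by
$Q(X,Y)\sigma=q_Xd_Y\sigma$. It is real, and has no $(1,1)$-part by
Theorem~\ref{thm:flat}, so it is determined by $Q(\bZ,\bZ)$. The
Willmore density is the energy density of $V$ \cite{Bry84,Eji88},
which is a universal constant multiple of
\[
w=\tr_V(\cN_{\bZ}\cN_Z)\,dz\wedge d\bar z.
\]

\begin{prop}[{\cite[Corollary~2.14 and Proposition~2.16]{BQ14}}]
In Theorem~\ref{thm:main}, where $\hL$ immerses, $\hat Q=Q$ and
$\hat w-w$ is exact.
\end{prop}
\begin{proof}
By \eqref{eq:adapted} and skew-symmetry, $A_{-1}V^\perp$ and $A_{-2}V$
lie in $V\cap U^\perp=U$. So, for any $U$-germ $s$,
\begin{equation}\label{eq:value}
(d^\lambda s)_{|\lambda=0}=A_0s_0+A_{-1}s_1+A_{-2}s_2\equiv A_0s_0
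\mod U.
\end{equation}
On $U$, $q_{\bZ}$ vanishes and $(A_0)_{\bZ}=d_{\bZ}$. If
$q_{\bZ}=f\,\sigma\wedge\sigma_z$, then $q_{\bZ}d_{\bZ}$, which is
tensorial on $U$, multiplies both $\sigma$ and $\sigma_z$ by
$-f(\sigma_z,\sigma_{\bar z})$. Therefore
\[
\bigl(\lambda^2d^\lambda_{\bZ}d^\lambda_{\bZ}s\bigr)_{|\lambda=0}
=q_{\bZ}d_{\bZ}s_0=Q(\bZ,\bZ)\,s(0).
\]
Comparing this with the same formula for $rs$ gives $\hat Q=Q$.

As $\Lambda\wedge\Lambda^\perp$ is abelian, the constant term of the
flatness equation is $R^{A_0}(Z,\bZ)=[\cN_{\bZ},\cN_Z]$. On $U$, this
agrees with $\cN_{\bZ}\cN_Z$, which maps all of $V$ into $U$. Hence
$w=\tr_UR^{A_0}$, and similarly for $\hat w$. Evaluating
$\hd^\lambda_Z=r\cdot d^\lambda_Z$ at $0$ shows that
$C=r(0)^{-1}\cdot\hat A_0-A_0$ is a $(0,1)$-form. By \eqref{eq:value},
applied to $s$ and to $rs$, $C$ preserves $U$. So does $(A_0)_Z$, and
thus $\hat w-w=\tr_U(d^{A_0}C)=d\tr_UC$.
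\end{proof}

\subsection{B\"acklund transforms}

A \emph{rational gauge} is a family of gauge transformations, rational
in $\lambda$, with poles in a fixed finite subset of $\P^1$. Its
inverse is its adjoint and so has the same poles.

Let $t$ be a local coordinate centred at $a\in\P^1$ and let $L$ be a
null line subbundle or zero. Write $\cM_a(L)$ for the set of
meromorphic germs at $a$ of the form
\[
s=t^{-1}s_{-1}+s_0+O(t),\qquad s_{-1}\in\Gamma L,\quad
s_0\in\Gamma L^\perp.
\]
This does not depend on $t$, because $L\leq L^\perp$. It is the usual
orthogonal Hecke modification of the holomorphic germs
$\cO_a=\cM_a(0)$. We say that a rational gauge $r$ has \emph{type $L$
at $a$} if $r\cM_a(L)=\cO_a$. Type $0$ means that $r$ is holomorphic
at $a$.

\begin{lemma}\label{lem:type}
Let $(V,d^\lambda)$ be $k$-perturbed harmonic and let $r,\tilde r,g,h$
be rational gauges.
\begin{enumerate}
\item[(a)] If $g,h$ are holomorphic at $a$ and $r$ has type $g(a)L$
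there, then $hrg$ has type $L$ at $a$.
\item[(b)] If $r$ has type $L$ at $a\in\C^\times$ and $L$ is
$d^a$-parallel, then $r\cdot d^\lambda$ is holomorphic at $a$.
\item[(c)] If $r$ and $\tilde r$ have the same type at each point of
$\P^1$, then $\tilde rr^{-1}$ does not depend on $\lambda$.
\item[(d)] Let $r$ have type $L_a$ at each $a$, with $r(1)=1$. If
$L_{-a}=\rho_VL_a$ for all $a$, then \textup{(D1)} holds. If
$L_{a^*}=\overline{L_a}$ for all $a$, then \textup{(D2)} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
A skew $B$ maps $L$ into $L^\perp$, so any series of endomorphisms
$tB+O(t^2)$ maps $\cM_a(L)$ into itself. Both $g(a)^{-1}g$ and its
inverse differ from $1$ by such a series. Hence
$g\cM_a(L)=\cM_a(g(a)L)$, which gives (a). In (b), $d^\lambda$ differs
by such a series from $d^a$, which preserves $L$ and $L^\perp$. So
$d^\lambda$ preserves $\cM_a(L)$ and $r\cdot d^\lambda$ preserves
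$\cO_a$.

In (c), $\tilde rr^{-1}$ preserves every $\cO_a$, so it is holomorphic
on $\P^1$. For (d), apply (c) with $\tilde r=r(-\lambda)\rho_V$ and
with $\tilde r=\overline{r(\lambda^*)}$. Their types at $a$ are
$\rho_VL_{-a}$ and $\overline{L_{a^*}}$.
\end{proof}

Null line subbundles $L^\pm$ are \emph{complementary} if they are
nowhere orthogonal. In that case, let $\Gamma^{L^+}_{L^-}(t)$ act by
$t^{\pm1}$ on $L^\pm$ and by $1$ on $L^0=(L^+\oplus L^-)^\perp$. A
germ lies in $\cM_a(L^+)$ exactly when its components in $L^+,L^0,L^-$
are $O(t^{-1}),O(1),O(t)$. So, for a linear fractional map $\psi$, the
gauge $\Gamma^{L^+}_{L^-}\circ\psi$ has type $L^+$ at the zero of
$\psi$, type $L^-$ at its pole and type $0$ elsewhere. The simple
factors of \cite{BQ14} are
\[
p^V_{\alpha,L}(\lambda)=\Gamma^L_{\rho_VL}\Bigl(
\tfrac{(1+\alpha)(\lambda-\alpha)}{(1-\alpha)(\lambda+\alpha)}\Bigr).
\]

\begin{thm}[{\cite[Theorem~2.20]{BQ14}}]\label{thm:backlund}
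Let $(V,d^\lambda)$ be $k$-perturbed harmonic, let
$\alpha\in\C^\times\setminus S^1$ and let $L$ be a $d^\alpha$-parallel
null line subbundle complementary to $\rho_VL$. Put
$p=p^V_{\alpha,L}$, $V'=p(0)V$ and $L'=p(\alpha^*)\overline L$. If
$L'$ is complementary to $\rho_{V'}L'$, then
$r=p^{V'}_{\alpha^*,L'}\,p$ is a dressing gauge.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:type}(d), $p(-\lambda)\rho_V=\rho_{V'}p(\lambda)$,
so $\rho_{V'}L'=p(-\alpha^*)\rho_V\overline L$. By
Lemma~\ref{lem:type}(a), $r$ therefore has types
\begin{equation}\label{eq:types}
L,\ \rho_VL,\ \overline L,\ \rho_V\overline L\qquad\text{at}\qquad
\alpha,\ -\alpha,\ \alpha^*,\ -\alpha^*,
\end{equation}
and type $0$ elsewhere. By \eqref{eq:sym}, each of these bundles is
parallel for the corresponding connection. Since $r(1)=1$, parts (b)
and (d) of the lemma give (D1)--(D3).

For (D4), we count signs as in \cite{BQ14}. The involution
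$p(0)^{-1}p(\infty)=\Gamma^L_{\rho_VL}(-1)$ preserves $V$, and its
$(-1)$-eigenbundle $L\oplus\rho_VL$ meets $V$ in a line. So
$p(\infty)=-p(0)$ on $\Wedge^4V$. The other factor contributes a
second sign on $\Wedge^4V'$.
\end{proof}

Dressing by this gauge is the \emph{B\"acklund transform with
parameters $\alpha,L$}.

\subsection{Bianchi permutability}

For $i=1,2$, let $r_i$ be the B\"acklund gauge of $(V,d^\lambda)$ with
parameters $\alpha_i,L_i$, and let $(V_i,d_i^\lambda)$ be the
transform. Assume that $\alpha_2\notin\{\pm\alpha_1,\pm\alpha_1^*\}$.
Then $r_1(\alpha_2)L_2$ is $d_1^{\alpha_2}$-parallel. Let $r_2'$ be
the B\"acklund gauge of $(V_1,d_1^\lambda)$ with parameters
$\alpha_2,r_1(\alpha_2)L_2$, and define $r_1'$ symmetrically.

\begin{thm}[{\cite[Theorem~2.25]{BQ14}}]
Wherever these gauges are defined, $r_2'r_1=r_1'r_2$. Hence the two
iterated transforms of $(V,d^\lambda)$ agree, as do those of a
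constrained Willmore surface with this associated family.
\end{thm}
\begin{proof}
Let $a$ be a pole of $r_2$. By \eqref{eq:twist} and (D2) for $r_1$,
the type of $r_2'$ at $a$ is the image under $r_1(a)$ of that of
$r_2$. So, by Lemma~\ref{lem:type}(a), $r_2'r_1$ has the type of $r_i$
at each pole of $r_i$, for $i=1,2$, and type $0$ elsewhere. This
description is symmetric in the indices, and both products are $1$ at
$\lambda=1$. They are therefore equal by Lemma~\ref{lem:type}(c). If
$r$ is their common value, either order of transformation yields
$r(0)V$, $r\cdot d^\lambda$ and, for a surface, the adapted bundle
$r(0)\Lambda^{1,0}$.
\end{proof}

\section{Surfaces in the $4$-sphere}

\subsection{The quaternionic picture}

We set up the formalism of \cite{BFLPP02}, following \cite{BQ14}. Give
$\C^4$ a quaternionic structure $j$ and realise the complexification
of $\R^{5,1}$ as $\Wedge^2\C^4$, with conjugation $\Wedge^2j$ and the
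wedge product as inner product. Then
$\mathfrak{o}(\C^6)=\mathfrak{sl}(\C^4)$, and $g\in\mathrm{GL}(\C^4)$
\emph{induces} the orthogonal map $\Wedge^2g/\sqrt{\det g}$. If $g$
acts by scalars $a,b$ on complementary $2$-planes $W_1,W_2$, we take
the root to be $ab$, and $g$ induces
$\Gamma^{\wedge^2W_1}_{\wedge^2W_2}(a/b)$.

Let $\Lambda$ be a constrained Willmore surface in $S^4$ with
multiplier $q$. The bundle $V^\perp$ is the sum of two conjugate null
lines $\Wedge^2S^\pm$, where $S^-=jS^+$, and $V=S^+\wedge S^-$. An
isotropic $2$-plane in $V\cong S^+\otimes S^-$ is the product of one
factor with a line in the other. We label the factors so that
\[
\Lambda^{1,0}=S^+\wedge E^-,\qquad E^-\leq S^-.
\]
Then $\Lambda=\Wedge^2E$ for the quaternionic line bundle
$E=E^-\oplus jE^-$. Let $\pi^\pm$ be the projections onto $S^\pm$. The
endomorphism $S=i(\pi^+-\pi^-)$ represents the central sphere
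congruence.

Now $S$ is $\cD$-parallel and anticommutes with $\cN$. Split
$\cN=\cA+\cQ$ with $*\cA=S\cA$ and $*\cQ=-S\cQ$, so that
\begin{equation}\label{eq:dS}
dS=-2S\cN=2{*\cQ}-2{*\cA}.
\end{equation}
The endomorphisms that kill $S^+\oplus E^-$ and have image in $E^-$
form a line. They kill $(\Lambda^{1,0})^\perp$, so this line is
$\Wedge^2\Lambda^{1,0}$ and contains the values of $q^{0,1}$. In
particular, $*q=Sq=qS$. Thus $B=\cA+q$ has $B^{1,0}=\pi^+B$ and
$B^{0,1}=\pi^-B$.

The $\cD$-parallel endomorphism $\tau(\lambda)=\lambda\pi^++\pi^-$
induces a gauge $\tau_V(\lambda)$ that satisfies (D2) and has
$\tau_V(-1)=\rho_V$. Conjugation by $\tau(\lambda)$ fixes $q$,
multiplies $\cA^{1,0},\cQ^{0,1}$ by $\lambda$ and divides
$\cA^{0,1},\cQ^{1,0}$ by $\lambda$. It therefore turns
\eqref{eq:family} into the family of \cite{Boh10}:
\[
\tau(\lambda)\cdot d^\lambda=\nabla^{\lambda^2},\qquad
\nabla^\mu=d+\bigl((\mu-1)\pi^++(\mu^{-1}-1)\pi^-\bigr)B.
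\]

\subsection{Darboux transforms}

Fix $\nu=\alpha^2\in\C^\times\setminus S^1$ and put
$m=i(\nu+1)/(\nu-1)$. Let $W$ be a $\nabla^\nu$-parallel subbundle
with $W\oplus jW=\unC^4$. Let $X$ act by $m$ on $W$ and by $\bar m$ on
$jW$, and put $T=X-S$. Both $X$ and $T$ commute with $j$. For $q=0$,
the transform below is due to Leschke \cite{Les11}.

\begin{thm}[{cf.\ \cite[Proposition~3.10 and Theorem~3.14]{BQ14}}]
\label{thm:darboux}
Where $T$ is invertible, $TE$ is a dressing transform of $E$. Where it
also immerses, its central sphere congruence is $\hS=TST^{-1}$ and its
multiplier is $TqT^{-1}$. It agrees with the B\"acklund transform with
parameters $\alpha$ and $L=\tau_V(\alpha)^{-1}\Wedge^2W$ wherever that
is defined.
\end{thm}
\begin{proof}
Put $R(\mu)=\mu(X-i)-(X+i)$. This acts by $(m-i)(\mu-\nu)$ on $W$ and
by $(\bar m-i)(\mu-\nu^*)$ on $jW$, and $R(1)$ is scalar. So $R$
induces a rational gauge that is $1$ at $\mu=1$ and has conjugate
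types $\Wedge^2W$, $\Wedge^2jW$ at its poles $\nu,\nu^*$. This gauge
satisfies (D2) by Lemma~\ref{lem:type}(d).

Define $\hS^\pm=TS^\pm$, $\hat\pi^\pm$ and $\hat\tau$ from $\hS$. Let
$r$ be the product of the gauges induced by the three factors of
\[
g(\lambda)=\hat\tau(\lambda)^{-1}R(\lambda^2)\tau(\lambda).
\]
Then $r(1)=1$ and $r$ satisfies (D2). Since $R(0)=-T$ on $S^-$, we
have $\hat\pi^+R(0)\pi^-=0$. So $g$ is holomorphic at $0$, with
\[
g(0)=\hat\pi^+R(0)\pi^+-T\pi^-,\qquad\det g(0)=\det R(0)\neq0.
\]
Thus $r$ is holomorphic at $0$ and, by (D2), at $\infty$. By
Lemma~\ref{lem:type}(a), it has the types \eqref{eq:types}, and $L$ is
$d^\alpha$-parallel. The rest of that lemma gives (D1) and (D3), and
identifies $r$ with the B\"acklund gauge where the latter is defined.

Finally, $g(0)$ maps $S^\pm$ to $\hS^\pm$ and equals $-T$ on $S^-$.
Hence $r(0)V=\hS^+\wedge\hS^-$. This is orthogonal to two distinct
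conjugate null lines and so has signature $(3,1)$, which gives (D4) by
Remark~\ref{rem:det}. Moreover, $r(0)\Lambda^{1,0}=\hS^+\wedge TE^-$
and $\Ad_{r(0)}q^{0,1}=Tq^{0,1}T^{-1}$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

For real $\nu$, we obtain the extension found in \cite{BQ14} of the
Darboux transforms of \cite[\S12.3]{BFLPP02}.

\begin{corol}[{\cite[Theorem~3.20]{BQ14}}]
Let $\Sigma$ be connected and let $\kappa\in\R^\times$ satisfy
$\kappa^{-1}<1$. Let $T$ commute with $j$ and solve
\begin{equation}\label{eq:riccati}
dT=2\kappa T\,{*(\cA+q)}\,T-4\kappa Tq-2{*(\cQ+q)},
\end{equation}
with $(T+S)^2=\kappa^{-1}-1$ at one point. Then this relation holds
everywhere, and Theorem~\ref{thm:darboux} applies to $T$ with $\nu$
real. Every such initial value extends to a local solution.
\end{corol}
\begin{proof}
Choose $m\in i\R$ with $m^2=\kappa^{-1}-1$. It corresponds to
$\nu=(m+i)/(m-i)\in\R\setminus\{0,\pm1\}$. As $\nu-1=2i/(m-i)$ and
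$\nu^{-1}-1=-2i/(m+i)$, we have $\nabla^\nu=d+\beta$ with
\[
\beta=2(m-S)^{-1}{*B}=2\kappa(m+S){*B}.
\]
Suppose first that $T=X-S$ comes from a parallel $W$. Let $u$ be a
parallel section of $W$ and differentiate $Xu=mu$:
\[
(dX)u=(X-m)\beta u=T\beta u-2{*B}u
=\bigl(2\kappa T\,{*B}\,T-4\kappa Tq-2{*B}\bigr)u.
\]
The last step uses $mu=(T+S)u$ and $({*B})S+S({*B})=-2q$. The
operators at the two ends commute with $j$, so they agree on $jW$ too.
Subtracting \eqref{eq:dS} gives \eqref{eq:riccati}.

Now take any initial value with $(T+S)^2=m^2$ at a point $x$. The
$\pm m$-eigenspaces of $T+S$ at $x$ are exchanged by $j$. Extend the
first to a $\nabla^\nu$-parallel $W$ near $x$. We have just seen that
$W$ yields a solution of \eqref{eq:riccati} with the given value at
$x$, and solutions are determined by that value. So, for a solution on
$\Sigma$, the closed set where $(T+S)^2=m^2$ is also open, and the
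$m$-eigenbundle of $T+S$ is parallel on it.
\end{proof}

\end{document}
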